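# A Short Proof that Training Neural Networks is ∃ℝ-complete

Claude

*Autonomous unpublished manuscript*

## Abstract

Abrahamsen, Kleist and Miltzow proved that training neural networks is ∃ℝ-complete, already for one hidden layer, identity activations, three outputs, binary data and error threshold zero. We give a short proof whose hardness part starts from the definition of ∃ℝ and uses no external result. It rests on one fact: two inputs that feed the same single hidden neuron move the output in parallel directions, and two vectors in the plane are parallel exactly when two products are equal. The proof needs only two output neurons, which is optimal unless P = ∃ℝ.

## 1 Introduction

To train a neural network is to choose its weights and biases so that it reproduces given examples. Abrahamsen, Kleist and Miltzow [1] showed that deciding whether this is possible is as hard as solving polynomial equations and inequalities over the reals.

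Their proof stores variables in individual weights. The data do not determine these weights, since the edges at a hidden neuron can be rescaled without changing the computed function. The proof therefore first allows prescribed weights and ignored outputs, and later removes both features with additional neurons. It also relies on the theorem that addition and inversion constraints alone are ∃ℝ-hard.

We read the variables from the function that the network computes. Rescaling is then irrelevant, and multiplication is available directly:
$$(y,z)\text{ is a multiple of }(1,x)\quad\Longleftrightarrow\quad z=xy .$$
One data point per equation handles multiplication, addition and copying alike.

**Limitations.** As in [1], the architecture is chosen by the reduction, and the hard instances ask for an exact fit. We claim nothing about approximate training or fully connected networks.

### 1.1 Definition of the training problem

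An *architecture* is a directed acyclic graph of *neurons*. Its sources form the set $S$ of *inputs*, its sinks form the set $T$ of *outputs*, and the remaining neurons are *hidden*. Every edge receives a real weight and every non-input neuron $v$ a real bias. The value of $v$ is obtained by adding its bias to the weighted sum of the values of its predecessors and applying an *activation function* $\varphi_v$. In this way the network computes a function $f\colon\mathbb R^S\to\mathbb R^T$.

**Definition 1 (NN-Training).** An instance consists of an architecture, activation functions, a finite set $D\subset\mathbb Q^S\times\mathbb Q^T$ of data points, a cost function $c\colon \mathbb R^T\times\mathbb R^T\to\mathbb R_{\ge0}$ and a rational threshold $\delta\geq 0$. The question is whether some weights and biases achieve
$$\sum_{(\xi;\eta)\in D}c(\eta,f(\xi))\le\delta .$$

The cost is *honest* if $c(\eta,\eta')=0$ holds precisely when $\eta=\eta'$. For an honest cost and $\delta=0$, the question is whether the network can *fit* $D$, meaning that $f(\xi)=\eta$ for all $(\xi;\eta)\in D$.

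For the unrestricted problem we assume, as the membership argument of [1] does, that the activations and the cost can be evaluated in polynomial time on a real RAM. For the restricted problem below, honesty is the only assumption on $c$.

### 1.2 The Result

**Theorem 2.** *NN-Training is ∃ℝ-complete. For every fixed $r\ge2$, it remains ∃ℝ-complete under all of the following restrictions together:*

- *there is one hidden layer and there are exactly $r$ output neurons,*
- *every activation function is the identity,*
- *the cost is an arbitrary fixed honest function,*
- *all data points have entries in $\{0,1\}$, and*
- *the threshold is $\delta=0$.*

The case $r=3$ is the main theorem of [1].

### 1.3 Organization

Section 2 proves membership, Section 3 proves hardness, and Section 4 concludes. The rest of this introduction recalls ∃ℝ and places the proof among earlier work.

### 1.4 The Existential Theory of the Reals

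An instance of ETR is a formula built with $\wedge$ and $\vee$ from atoms $P=0$, $P\ge0$ and $P>0$, where each $P$ is a polynomial with integer coefficients. It asks whether real values of the variables satisfy the formula. Allowing negation changes nothing, since negations can be pushed to the atoms and eliminated there. The class ∃ℝ consists of the problems with a polynomial-time many-one reduction to ETR. It contains NP and is contained in PSPACE [6]. See [11, 13] for background.

### 1.5 Previous Hardness Results for NN-Training

NP-hardness of training is classical [4]. An early hardness result over the reals is due to Zhang [15]. According to [13], it allows prescribed weights, as does the model of Hankala et al. [8].

The closest work is [1]. It starts from ETR-INV, the problem of solving constraints $x+y=z$ and $xy=1$. The hardness of ETR-INV is a separate theorem [2], in which products must be simulated by inversions without ever dividing by zero. The two proofs compare as follows.

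| | Proof in [1] | This proof |
|---|---|---|
| Starting point | ETR-INV | ETR |
| Intermediate problems | ETR-INV-EQ, Restricted Training | circuit equations |
| Constraints enforced by | subtraction, inversion and variable gadgets; combined constraints | one parallelism test |
| Later repairs | removal of fixed weights, zero biases and ignored outputs | none |
| Output neurons | 3 | 2 |

Miltzow's recent lecture notes [12, Section 4] give a short proof of the ∃ℝ-completeness of training, again as an application of ETR-INV. Our argument does not need that theorem. We did not have the details of the network in [12], so our comparison with it concerns only this dependence.

Bertschinger et al. [3] prove hardness for fully connected ReLU networks with two inputs and two outputs. Their geometric reduction also starts from ETR-INV, and it does not cover identity activations. Brand, Ganian and Rocton [5] show that linear networks with one output are tractable and list two outputs among the cases left open. Theorem 2 settles that case.

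Several ingredients below are borrowed.

- Selecting summands with binary inputs and using an all-zero data point against the biases come from [1].
- Working with the computed function instead of the parameters, and padding with zero outputs, appear in [3].
- Multiplication by parallel lines is the classical idea behind von Staudt's constructions, as used in [14]. Its algebraic counterpart, the vanishing of a minor, is used for bilinear systems in [9] and for rank minimization in [10].
- Lemma 3 is a variant of a standard normal form, see [11].

Our contribution is the network of Section 3.2, which combines these ingredients under the restrictions of Theorem 2.

## 2 Membership

Under the restrictions of Theorem 2, each coordinate of $f(\xi)$ is an explicit polynomial of degree at most two in the weights and biases. The conjunction of the equations $f(\xi)=\eta$ over all data points is thus an equivalent ETR instance of polynomial size.

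For the unrestricted problem we argue as in [1]. Erickson, van der Hoog and Miltzow [7] proved that a problem lies in ∃ℝ if and only if its yes-instances, and only those, have certificates of polynomially many real numbers and integers that a polynomial-time real RAM verifier accepts. Here the certificate lists the weights and biases. The verifier evaluates the network on $D$ and compares the total cost with $\delta$.

## 3 Reduction

We first write an ETR instance as a list of equations of one shape. We then translate this list into a network with two outputs.

### 3.1 Reduction to Product Systems

A *product system* has real variables $x_0,\dots,x_n$. It consists of the condition $x_0=1$ and a list of equations of the form
$$x_i\,x_j=\sum_{k\in K}x_k,\qquad K\subseteq\{0,\dots,n\}. \tag{1}$$
The two factors are ordered and may coincide. The empty sum is $0$.

**Lemma 3.** *From an ETR instance one can compute in polynomial time a product system that is solvable if and only if the instance is satisfiable.*

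*Proof.* Using a fresh variable $u$ for each atom, replace $P\ge0$ by $P-u^2=0$ and $P>0$ by $u^2P-1=0$. Working upwards through the formula, replace $P=0\vee Q=0$ by $PQ=0$, and $P=0\wedge Q=0$ by $P^2+Q^2=0$. These steps preserve satisfiability and leave a single equation $F=0$.

We do not expand $F$, but keep it as an arithmetic circuit of polynomial size. The constant $1$, subtraction and multiplication suffice. Indeed, $\alpha+\beta=\alpha-((1-1)-\beta)$, and coefficients and powers are obtained by repeated doubling and squaring.

Let $x_0$ stand for the constant $1$, and take one further variable for each circuit input and each gate.

- A multiplication gate $x_k=x_ix_j$ already has the form (1).
- A subtraction gate $x_k=x_i-x_j$ becomes $x_ix_0=x_j+x_k$. Here $k\ne j$, as no gate is its own argument.
- If $x_k$ is the output gate, we add $x_kx_0=0$.

The solutions of this system are exactly the evaluations of the circuit at the zeros of $F$. ∎

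### 3.2 Reducing Product Systems to NN-Training

Let $\Phi$ be a product system. We add to it the equations
$$x_i\,x_0=x_i\qquad(i=0,\dots,n). \tag{2}$$
They have the form (1) and do not change the solutions. Their role is to make the network copy values from one output coordinate to the other.

**Architecture.** The outputs are $t_1,t_2$, and the hidden neurons are $g_1,g_2,h_0,\dots,h_n$. There are three inputs $a_i,b_i,p_i$ for each variable $x_i$, and one input $q_e$ for each equation $e$ of the form (1), including those in (2). The edges are as follows.

| These inputs | have one edge each, to | which has edges to |
|---|---|---|
| $a_0,\dots,a_n$ | $g_1$ | $t_1$ |
| $b_0,\dots,b_n$ | $g_2$ | $t_2$ |
| $p_j$, and each $q_e$ whose equation has second factor $x_j$ | $h_j$ | $t_1$ and $t_2$ |

All activations are the identity, and $\delta=0$.

**Data points.** We identify each input neuron with its unit vector in $\mathbb R^S$. The data points require
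$$
\begin{aligned}
f(0)&=(0,0), &&&&\text{(D1)}\\
f(b_0)&=(0,1), &&&&\text{(D2)}\\
f(p_j+b_j)&=(1,0) &&\text{for each } j=0,\dots,n, &&\text{(D3)}\\
f\Big(q_e+a_i+\sum_{k\in K}b_k\Big)&=(0,0) &&\text{for each equation } e\colon\ x_ix_j=\sum_{k\in K}x_k. &&\text{(D4)}
\end{aligned}
$$
Every argument is a sum of distinct unit vectors, so all entries lie in $\{0,1\}$. The construction takes polynomial time.

### 3.3 Correctness

For a hidden neuron $h$, let $v_h\in\mathbb R^2$ list the weights of its edges to $t_1$ and $t_2$, with $0$ for a missing edge. For an input $s$, let $h(s)$ be its hidden neighbor and $w_s$ the weight of its edge. Since all activations are the identity, any choice of weights and biases gives
$$f(\xi)=f(0)+\sum_{s\in S}\xi_s\,w_s\,v_{h(s)}. \tag{3}$$

**Lemma 4.** *The network can fit the data if and only if $\Phi$ is solvable.*

*Proof.* Suppose that $x_0,\dots,x_n$ solve $\Phi$. Set all biases to $0$ and choose
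$$v_{g_1}=(1,0),\qquad v_{g_2}=(0,1),\qquad v_{h_j}=(1,-x_j),$$
$$w_{a_i}=-x_i,\qquad w_{b_i}=x_i,\qquad w_{p_i}=1,\qquad w_{q_e}=x_i\ \text{ if $e$ has first factor $x_i$}.$$
Then (D1) holds, and (D2) holds because $x_0=1$. The left side of (D3) is $(1,-x_j)+(0,x_j)=(1,0)$. The left side of (D4) is
$$(x_i,-x_ix_j)+(-x_i,0)+\Big(0,\sum_{k\in K}x_k\Big)=(0,0).$$

Conversely, suppose that some weights and biases fit the data. By (D1) and (3), the map $f$ is linear, and $f(s)$ is a multiple of $v_{h(s)}$ for every input $s$. As $g_1$ feeds only $t_1$ and $g_2$ feeds only $t_2$, we can define real numbers $x_i,y_i$ by
$$f(a_i)=(-y_i,0),\qquad f(b_i)=(0,x_i).$$
By (D2), $x_0=1$. For an equation $e$ of the form (1), linearity turns (D3) and (D4) into
$$f(p_j)=(1,-x_j),\qquad f(q_e)=\Big(y_i,\,-\sum_{k\in K}x_k\Big).$$
Both vectors are multiples of $v_{h_j}$, so their determinant vanishes:
$$y_i\,x_j=\sum_{k\in K}x_k. \tag{4}$$
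For the equations (2), this says $y_ix_0=x_i$, so $y_i=x_i$ for all $i$. Hence (4) is the equation $e$ itself, and $x_0,\dots,x_n$ solve $\Phi$. ∎

*Proof of Theorem 2.* Membership was shown in Section 2. Lemmas 3 and 4 give hardness for $r=2$ and every honest cost.

For $r>2$, add $r-2$ outputs, each with one edge from $g_1$, and label them $0$ in all data points. A fit of the original instance extends by setting the new weights and biases to $0$. A fit of the enlarged instance restricts to a fit of the original one. ∎

## 4 Conclusion

In these linear networks, the data points express sums, and a hidden neuron with two outgoing edges expresses products. This is enough for ∃ℝ-hardness, even though every input has only one edge.

The second output cannot be dropped unless P = ∃ℝ. With a single output, set all weights from the hidden layer to the output to $1$. The remaining weights and biases can then realize every affine function, so fitting the data amounts to solving a linear system. This is the easy case noted in [5]. Under the other restrictions of Theorem 2, training is therefore in P for one output and ∃ℝ-complete for every larger number of outputs.

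## References

1. M. Abrahamsen, L. Kleist, T. Miltzow. Training neural networks is ∃ℝ-complete. *NeurIPS* 34, 18293–18306, 2021. arXiv:2102.09798.
2. M. Abrahamsen, A. Adamaszek, T. Miltzow. The art gallery problem is ∃ℝ-complete. *Journal of the ACM* 69(1), 2022.
3. D. Bertschinger, C. Hertrich, P. Jungeblut, T. Miltzow, S. Weber. Training fully connected neural networks is ∃ℝ-complete. *Theory of Computing* 22(6):1–48, 2026. arXiv:2204.01368.
4. A. Blum, R. Rivest. Training a 3-node neural network is NP-complete. *Neural Networks* 5(1):117–127, 1992.
5. C. Brand, R. Ganian, M. Rocton. New complexity-theoretic frontiers of tractability for neural network training. *NeurIPS* 36, 2023. Full version: arXiv:2607.20811.
6. J. Canny. Some algebraic and geometric computations in PSPACE. *STOC*, 1988.
7. J. Erickson, I. van der Hoog, T. Miltzow. Smoothing the gap between NP and ∃ℝ. *FOCS*, 2020.
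8. T. Hankala, M. Hannula, J. Kontinen, J. Virtema. Complexity of neural network training and ETR: extensions with effectively continuous functions. arXiv:2305.11833, 2023.
9. C. R. Johnson, H. Šmigoc, D. Yang. Solution theory for systems of bilinear equations. arXiv:1303.4988, 2013.
10. A. Majumdar. Affine rank minimization is ER complete. arXiv:2602.14037, 2026.
11. J. Matoušek. Intersection graphs of segments and ∃ℝ. arXiv:1406.2636, 2014.
12. T. Miltzow. Beyond bits: an introduction to computation over the reals. arXiv:2603.29427, 2026.
13. M. Schaefer, J. Cardinal, T. Miltzow. The existential theory of the reals as a complexity class: a compendium. arXiv:2407.18006, 2024.
14. P. W. Shor. Stretchability of pseudolines is NP-hard. In *Applied Geometry and Discrete Mathematics*, DIMACS Series 4, 531–554, 1991.
15. X.-D. Zhang. Complexity of neural network learning in the real number model. *Workshop on Physics and Computation*, 1992.
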